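\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBE{{\mathbb E}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBN{{\mathbb N}}
\newcommand\BBI{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Borel-Cantelli lemmas beyond absolute regularity,\\[4pt] with optimal rates of strong mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(X_k)$ be a strictly stationary sequence with marginal law $\mu$. Dedecker, Merlev\`ede and Rio proved that, if $(X_k)$ is absolutely regular and $\mu(\limsup_k A_k)>0$, then almost surely $X_k\in A_k$ infinitely often. We show that this is false for strongly mixing sequences in general, and that it is true when $\sum_n\alpha(n)/n<\infty$. No slower rate is sufficient, even for $\rho$-mixing sequences. We also find the exact rates for two weaker strong mixing coefficients, and we prove that their criterion for the strong Borel-Cantelli property holds with $\alpha$ in place of $\beta$. Finally, in the statement without rates, we weaken absolute regularity to asymptotic absolute continuity together with mixing of the two-dimensional marginals.
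\end{abstract}

\section{Introduction}

Let $(X_i)_{i\in\BBZ}$ be a strictly stationary sequence with values in a Polish space $E$, and let $\mu$ be the law of $X_0$. Given Borel sets $(A_k)_{k>0}$ with $\sum_k\mu(A_k)=\infty$, put
\[
B_k=\{X_k\in A_k\},\qquad S_n=\sum_{k=1}^n\BBI_{B_k},\qquad E_n=\sum_{k=1}^n\mu(A_k),\qquad H_n=\frac1{E_n}\sum_{k=1}^n\BBI_{A_k}.
\]
Only indices $n$ with $E_n>0$ are considered. The sequence $(B_k)$ is called \emph{Borel-Cantelli} if $S_n\to\infty$ a.s., \emph{$L^1$ Borel-Cantelli} if $S_n/E_n\to1$ in $L^1$, and \emph{strongly Borel-Cantelli} if $S_n/E_n\to1$ a.s. Each of these properties implies the previous one.

We first review what is known. Erd\H{o}s and R\'enyi (1959) obtained the Borel-Cantelli property from the condition $\Var(S_n)=o(E_n^2)$. For strongly mixing sequences, the criteria of Tasche (1997) and their improvements by Dedecker, Merlev\`ede and Rio (2022), hereafter DMR, ask for the sets $A_k$ to be large in relation to the mixing rate. For the rate $n^{-a}$, for instance, Item 1 of Corollary 3.1 in DMR requires $\sum_k\mu(A_k)^{1+1/a}=\infty$. The finite-sample bounds of Panraksa (2026) likewise contain a mixing error which grows with the number of events.

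The main theorem of DMR, their Theorem 3.1, needs no such size condition. Let ${\cal F}_m=\sigma(X_i:i\le m)$, ${\cal G}_m=\sigma(X_i:i\ge m)$ and $\beta_{\infty,1}(n)=\beta({\cal F}_{-n},\sigma(X_0))$. The theorem states that, if $\beta_{\infty,1}(n)\to0$, then $(X_i)$ has the two following properties.
\begin{itemize}
\item[(P1)] $(B_k)$ is Borel-Cantelli whenever $\mu(\limsup_kA_k)>0$.
\item[(P2)] $(B_k)$ is $L^1$ Borel-Cantelli whenever $(H_n)$ is uniformly integrable under $\mu$.
\end{itemize}
It also states that $(B_k)$ is strongly Borel-Cantelli if
\begin{equation}\label{DMRstrong}
\sum_{n>0}\frac{\Psi(\beta_{\infty,1}(n))}n<\infty,\qquad\text{where}\quad\Psi(u)=\sup_n\int_0^uQ_{H_n}(t)\,dt .
\end{equation}
Here $Q_{H_n}$ is the c\`adl\`ag inverse of $t\mapsto\mu(H_n>t)$, extended by $0$ on $[1,\infty[$. In the notation of DMR, $\Psi(u)=uQ^*(u)$.

It is natural to ask whether absolute regularity can be replaced by strong mixing in this theorem. There are three coefficients to consider:
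\[
\alpha(n)=\alpha({\cal F}_{-n},{\cal G}_0),\quad\alpha_{\infty,1}(n)=\alpha({\cal F}_{-n},\sigma(X_0)),\quad\alpha_{1,1}(n)=\alpha(\sigma(X_{-n}),\sigma(X_0)).
\]
The first one is Rosenblatt's, and the other two appear in DMR. We answer the question for all three. By Theorem \ref{Talpha}, each of the conditions
\begin{equation}\label{rates}
{\rm(a)}\ \sum_{n>0}\frac{\alpha(n)}n<\infty,\qquad{\rm(b)}\ \sum_{n>0}\frac{\alpha_{\infty,1}(n)}{\sqrt n}<\infty,\qquad{\rm(c)}\ \sum_{n>0}\alpha_{1,1}(n)<\infty
\end{equation}
implies (P1) and (P2), and the criterion \eqref{DMRstrong} remains valid with $\alpha(n)$ in place of $\beta_{\infty,1}(n)$. By Theorem \ref{Tsharp}, the three conditions are optimal: every non-increasing rate which makes the series diverge admits a counterexample.

Thus a statement without rates cannot rest on strong mixing. Theorem \ref{Tac} shows that it does not need asymptotic independence from the past either. It is enough that the conditional law of $X_0$ given the remote past be asymptotically absolutely continuous, and that the pairs $(X_0,X_n)$ be mixing in the sense of ergodic theory. This is strictly weaker than $\beta_{\infty,1}(n)\to0$.

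The idea behind Theorem \ref{Talpha} is to treat all the time translates of $S_n$ together, as the coordinates of one random vector. The covariance inequality of Dehling and Philipp (1982) in Hilbert spaces then costs one mixing coefficient for the whole vector, instead of one for each event.

Section \ref{Scrit} reduces the Borel-Cantelli properties to estimates on finite sums. Section \ref{Smix} contains the main results and some examples. All the proofs are in Section \ref{Sproofs}.

\section{Criteria in terms of finite sums}\label{Scrit}

\begin{Definition}
Let $K>0$. A \emph{$K$-family} is a family $h=(h_k)_{k\in\BBZ}$ of Borel functions on $E$, all but finitely many equal to zero, such that
\[
\mu(h_k)=0,\qquad|h_k|\le1,\qquad\sum_k|h_k|\le K .
\]
We write $V=V(h)=\sum_kh_k(X_k)$ and $\kappa=\sum_k\mu(|h_k|)$. Note that $\kappa\le K$.
\end{Definition}

\begin{Proposition}\label{Pcrit}
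{\rm(i)} If the supremum of $\BBE|V|$ over all $K$-families is $o(K)$ as $K\to\infty$, then {\rm(P1)} and {\rm(P2)} hold.

\smallskip\noindent
{\rm(ii)} Assume that there are nonnegative numbers $C$ and $(\varepsilon_q)_{q\ge2}$ such that, for every $K$, every $K$-family and every integer $q\ge2$,
\begin{equation}\label{dev}
\BBE(|V|-2^{8q})_+\le C2^{-q/2}\kappa+K\varepsilon_q .
\end{equation}
If $\varepsilon_q\to0$, then {\rm(P1)} and {\rm(P2)} hold. If $\sum_q\Psi(\varepsilon_q)<\infty$, then $(B_k)$ is strongly Borel-Cantelli.
\end{Proposition}

\begin{Remark}\label{Rpsi}
The function $\Psi$ is a supremum of continuous, concave, non-decreasing functions which vanish at $0$ and equal $1$ at $1$. Hence it is non-decreasing and countably subadditive. Moreover $\Psi(tu)\le t\Psi(u)$ for $t\ge1$, and $\Psi(u)\ge u$ on $[0,1]$.
\end{Remark}

\section{Mixing sequences}\label{Smix}

For two $\sigma$-fields $\cal A$ and $\cal B$, $\alpha({\cal A},{\cal B})$ is the supremum of $|\BBP(A\cap B)-\BBP(A)\BBP(B)|$ over $A\in\cal A$ and $B\in\cal B$. The maximal correlation $\rho({\cal A},{\cal B})$ is the supremum of the correlations between elements of $L^2({\cal A})$ and of $L^2({\cal B})$. For random variables $Y$ and $Z$, $\beta(\sigma(Y),\sigma(Z))=\sup_D|\BBP_{(Y,Z)}(D)-\BBP_Y\otimes\BBP_Z(D)|$. One has $2\alpha\le\beta$ and $4\alpha\le\rho$; see Bradley (2005).

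\subsection{Absolute continuity in place of absolute regularity}

Let $\varsigma(n)$ be the mass of the singular part of the law of $((X_i)_{i\le-n},X_0)$ with respect to the product of its two marginals. Clearly $\varsigma(n)\le\beta_{\infty,1}(n)$. Consider also the condition
\begin{equation}\label{pair}
\lim_{n\to\infty}\BBP(X_0\in A,X_n\in A)=\mu(A)^2\quad\text{for every Borel set }A,
\end{equation}
which holds as soon as $\beta_{\infty,1}(n)\to0$.

\begin{Theorem}\label{Tac}
Assume that $\varsigma(n)\to0$. Then {\rm(P2)} is equivalent to \eqref{pair}, and \eqref{pair} implies {\rm(P1)}.
\end{Theorem}

This contains Items (i) and (ii) of Theorem 3.1 in DMR. Example \ref{Eac} shows that it is strictly more general.

\subsection{Strongly mixing sequences}

\begin{Theorem}\label{Talpha}
{\rm(i)} If one of the three conditions in \eqref{rates} holds, then {\rm(P1)} and {\rm(P2)} hold.

\smallskip\noindent
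{\rm(ii)} If $\sum_{n>0}n^{-1}\Psi(\alpha(n))<\infty$, then $(B_k)$ is strongly Borel-Cantelli.

\smallskip\noindent
{\rm(iii)} If \eqref{rates}{\rm(b)} or \eqref{rates}{\rm(c)} holds and $\int_0^1u^{-1}\Psi(u)\,du<\infty$, then $(B_k)$ is strongly Borel-Cantelli.
\end{Theorem}

\begin{Remark}
If $(H_n)$ is bounded in $L^p(\mu)$ for some $p\in\,]1,\infty]$, then $\Psi(u)=O(u^{1-1/p})$. The integral in (iii) is then finite, and (ii) applies when $\sum_nn^{-1}\alpha(n)^{1-1/p}<\infty$. For $p=\infty$ this is just \eqref{rates}(a).
\end{Remark}

\begin{Remark}
For Markov chains $2\alpha(n)\le\beta_{\infty,1}(n)$, so that (ii) contains the criterion \eqref{DMRstrong}. For general sequences we only have $2\alpha(n)\le\beta({\cal F}_{-n},{\cal G}_0)$, and (ii) complements that criterion.
\end{Remark}

The theorem follows from the inequalities below, in which the number of nonzero functions $h_k$ plays no role.

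\begin{Proposition}\label{Pdev}
Let $h$ be a $K$-family. The constant $C$ below depends only on the sum of the relevant series in \eqref{rates}.

\smallskip\noindent
{\rm(i)} Assume \eqref{rates}{\rm(a)} and set $a_j=\alpha(\lceil2^{j/2}\rceil)$. Then, for every integer $q\ge2$,
\[
\BBE(|V|-2^{8q})_+\le C2^{-q/2}\kappa+CK\sum_{l\ge1}\bigl(l^{-1/36}+q^{-1}\bigr)a_{lq}.
\]
{\rm(ii)} Assume \eqref{rates}{\rm(b)} or \eqref{rates}{\rm(c)}. Then $\BBE(|V|-s)_+\le CK/\sqrt s$ for every $s\ge1$.
\end{Proposition}

\subsection{Optimality of the rates}

Define $\rho(n)$, $\rho_{\infty,1}(n)$ and $\rho_{1,1}(n)$ in the same way as the three strong mixing coefficients, which they dominate.

\begin{Theorem}\label{Tsharp}
Let $(v_n)_{n>0}$ be positive and non-increasing. In each of the three cases below, there exist a strictly stationary sequence $(X_i)$ with values in $\{0,1\}^{\BBN^*}$ and Borel sets $(A_k)$ such that
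\[
\mu(\limsup_kA_k)=1,\qquad\BBP(X_k\in A_k\text{ infinitely often})=0,
\]
and such that the stated bound holds for every $n>0$:
\begin{itemize}
\item[\rm(a)] $\rho(n)\le v_n$, if $\sum_nv_n/n=\infty$;
\item[\rm(b)] $\rho_{\infty,1}(n)\le v_n$, if $\sum_nv_n/\sqrt n=\infty$;
\item[\rm(c)] $\rho_{1,1}(n)\le v_n$, if $\sum_nv_n=\infty$.
\end{itemize}
\end{Theorem}

\begin{Remark}
By Lemma \ref{LDMR} below, the sets $A_k$ can be shrunk so that $E_n\to\infty$ and $(H_n)$ is bounded in $L^\infty(\mu)$. Hence (P2) fails as well. It follows that, for a positive non-increasing sequence $(v_n)$, the convergence of $\sum_nv_n/n$ is \emph{equivalent} to each of the following assertions on the class of strictly stationary sequences with $\alpha(n)\le v_n$ for all $n$: (P1) always holds; (P2) always holds; $(B_k)$ is strongly Borel-Cantelli whenever $(H_n)$ is bounded in $L^\infty(\mu)$. We make no claim of optimality for the dependence on $\Psi$ when $(H_n)$ is unbounded.
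\end{Remark}

\subsection{Examples}

\begin{Example}\label{Eac}
If $E$ is countable, then $\varsigma(n)=0$. Thus (P1) and (P2) hold for every countably valued sequence which is mixing in the sense of ergodic theory. This includes non-constant, finitely valued, mixing sequences of zero entropy. For these, $X_0$ is a.s. a function of the remote past, and $\beta_{\infty,1}(n)$ is a positive constant.

Similarly, let $X_k=Z_k+\epsilon_k$, where $(Z_k)$ is stationary in $\BBR^d$ and mixing in the sense of ergodic theory, and $(\epsilon_k)$ is an independent iid sequence with a density. The conditional law of $X_0$ given the past has a density, so that $\varsigma(n)=0$ and Theorem \ref{Tac} applies.
\end{Example}

\begin{Example}
Let $(X_k)$ be the Markov chain in $\BBR^\BBN$ whose coordinates are independent stationary Gaussian autoregressive sequences with correlations $2^{-n}$. The maximal correlation of a Gaussian pair is the modulus of its correlation, so $\rho(n)=2^{-n}$ by Lemma \ref{LCF} below. Hence Theorem \ref{Talpha} applies. On the other hand, the empirical correlation between the coordinates of $X_0$ and those of $X_n$ converges to $2^{-n}$ under their joint law and to $0$ under $\mu\otimes\mu$. Therefore $\beta_{\infty,1}(n)=\varsigma(n)=1$ for all $n$.
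\end{Example}

\section{Proofs}\label{Sproofs}

We use three known results.

\begin{Lemma}[DMR, Proposition 2.1]\label{LDMR}
If $\mu(\limsup_kA_k)>0$, there are Borel sets $\Gamma_k\subset A_k$ such that $\sum_k\mu(\Gamma_k)=\infty$ and the functions $\sum_{k\le n}\BBI_{\Gamma_k}/\sum_{k\le n}\mu(\Gamma_k)$ are bounded in $L^\infty(\mu)$, uniformly in $n$.
\end{Lemma}

\begin{Lemma}[Dehling and Philipp (1982), Lemma 2.2]\label{LDP}
Let $Y$ and $Z$ take their values in a separable Hilbert space and be measurable with respect to $\cal A$ and $\cal B$. If $p,r\in\,]1,\infty]$ and $1/p+1/r<1$, then, with an absolute constant $C$,
\[
|\BBE\langle Y,Z\rangle-\langle\BBE Y,\BBE Z\rangle|\le C\alpha({\cal A},{\cal B})^{1-1/p-1/r}\|Y\|_p\|Z\|_r .
\]
\end{Lemma}

Unless otherwise stated, this lemma is applied with $p=r=\infty$.

\begin{Lemma}[Cs\'aki and Fischer; see Bradley (2005), Section 5]\label{LCF}
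If the $\sigma$-fields ${\cal A}_i\vee{\cal B}_i$, $i\ge1$, are independent, then $\rho(\bigvee_i{\cal A}_i,\bigvee_i{\cal B}_i)=\sup_i\rho({\cal A}_i,{\cal B}_i)$.
\end{Lemma}

\subsection{Proof of Proposition \ref{Pcrit}}

Fix $n$ and $t>0$. For $1\le k\le n$, put $g_k=\BBI_{A_k}\min(1,t/H_n)$ and $h_k=g_k-\mu(g_k)$. Since $\sum_kg_k=E_n\min(H_n,t)$, this is a $K$-family with $K=2tE_n$ and $\kappa\le2E_n$. Moreover
\begin{equation}\label{trunc}
\BBE|S_n-E_n-V|\le2E_n\,\mu((H_n-t)_+).
\end{equation}
Under the assumption of (i), it follows that $\limsup_n\BBE|S_n/E_n-1|\le2\sup_n\mu((H_n-t)_+)$. Letting $t\to\infty$ gives (P2). Applying (P2) to the sets of Lemma \ref{LDMR} gives (P1).

Assume now \eqref{dev}. Then $\BBE|V|\le2^{8q}+K(C2^{-q/2}+\varepsilon_q)$, so (i) applies if $\varepsilon_q\to0$. Next, $\inf_{t>0}\{tu+\mu((H_n-t)_+)\}=\int_0^uQ_{H_n}$. Hence \eqref{dev} and \eqref{trunc} give
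\[
E_n^{-1}\,\BBE(|S_n-E_n|-2^{8q})_+\le2C2^{-q/2}+2\Psi(\varepsilon_q).
\]
Fix $r>1$. For large $i$, apply this bound with $n_i=\min\{n:E_n\ge r^i\}$ and $q_i=\lfloor(i\log_2r)/9\rfloor$. The sequence $(q_i)$ takes each value a bounded number of times, so the right-hand sides are summable when $\sum_q\Psi(\varepsilon_q)<\infty$. As $2^{8q_i}=o(E_{n_i})$, we get $S_{n_i}/E_{n_i}\to1$ a.s. Since $S_n$ is non-decreasing and $E_{n_{i+1}}/E_{n_i}\to r$, the limit points of $S_n/E_n$ a.s. lie in $[1/r,r]$. It remains to let $r$ decrease to $1$ along a sequence. $\diamond$

\subsection{Proofs of Theorem \ref{Tac} and of Proposition \ref{Pdev}(ii)}

Both proofs begin with the Taylor expansion used in DMR. For $s>0$, let $f(x)=x^2/(2s)$ if $|x|\le s$ and $f(x)=|x|-s/2$ otherwise. Then $f(x)\ge(|x|-s/2)_+$, $|f'|\le1$, and $f'$ is $(1/s)$-Lipschitz. For a $K$-family $h$, put $U_{k,m}=\sum_{i\ge m}h_{k-i}(X_{-i})$. Adding the terms of $V$ one at a time and using stationarity,
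\[
\BBE f(V)\le\frac K{2s}+\sum_k\BBE\bigl(f'(U_{k,1})h_k(X_0)\bigr).
\]
Since $|U_{k,1}-U_{k,m}|\le m-1$, we deduce that, for every $m\ge1$,
\begin{equation}\label{Taylor}
\BBE f(V)\le\frac{mK}s+\BBE\sum_kf'(U_{k,m})h_k(X_0).
\end{equation}

\noindent{\bf Proof of Theorem \ref{Tac}.} Assume \eqref{pair}. Fix $\epsilon>0$, choose $m$ with $\varsigma(m)\le\epsilon$, and let $Y=(X_i)_{i\le-m}$. The density of the absolutely continuous part of $\BBP_{(Y,X_0)}$ lies within $\epsilon$, in $L^1(\BBP_Y\otimes\mu)$, of a function
\[
\phi(y,x)=\sum_{r=1}^Ru_r(y)\BBI_{C_r}(x),
\]
where $(C_r)$ is a partition of $E$ into Borel sets of positive measure. The signed measure $\BBP_{(Y,X_0)}-\phi\cdot(\BBP_Y\otimes\mu)$ then has total variation at most $2\epsilon$.

Let $h$ be a $K$-family and let $c_{k,r}$ be the mean value of $h_k$ on $C_r$. Put $h'_k=\sum_rc_{k,r}\BBI_{C_r}$ and $h''=(h-h')/2$. Both are $K$-families. Apply \eqref{Taylor} to $h''$ with $s=\sqrt K$. The sum on the right is a function of $(Y,X_0)$ bounded by $K$. Its integral against $\phi\cdot(\BBP_Y\otimes\mu)$ is zero, because $h''_k$ has integral zero on each $C_r$. Hence
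\[
\BBE|V(h'')|\le(m+1)\sqrt K+2\epsilon K .
\]
Next, $V(h')=\sum_rV_r$ with $V_r=\sum_kc_{k,r}(\BBI_{C_r}(X_k)-\mu(C_r))$. Since $|c_{k,r}|\le1$ and $\sum_k|c_{k,r}|\le K$, we have, for every $N\ge1$,
\[
\BBE V_r^2\le2NK+K^2\sup_{n\ge N}|\Cov(\BBI_{C_r}(X_0),\BBI_{C_r}(X_n))| .
\]
This is the argument of Blum and Hanson (1960). By \eqref{pair}, $\BBE|V(h')|=o(K)$ uniformly in $h$. As $\epsilon$ is arbitrary, Proposition \ref{Pcrit}(i) gives (P1) and (P2).

Conversely, assume (P2), and let $\mu(A)>0$ and $0<k_1<k_2<\cdots$. Take $A_k=A$ if $k$ is one of the $k_i$, and $A_k=\emptyset$ otherwise. Then $H_n=\BBI_A/\mu(A)$, so $N^{-1}\sum_{i\le N}\BBP(X_0\in A,X_{k_i}\in A)\to\mu(A)^2$. Since $(k_i)$ is arbitrary, \eqref{pair} holds. $\diamond$

\medskip
\noindent{\bf Proof of Proposition \ref{Pdev}(ii).} Assume \eqref{rates}(b). Write $f'(U_{k,1})$ as the finite sum $\sum_{j\ge0}u_{j,k}$, where $u_{j,k}=f'(U_{k,2^j})-f'(U_{k,2^{j+1}})$. The vector $(u_{j,k})_k$ is ${\cal F}_{-2^j}$-measurable, and
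\[
\sum_ku_{j,k}^2\le2\sum_k|u_{j,k}|\le\frac2s\sum_{2^j\le i<2^{j+1}}\sum_k|h_{k-i}(X_{-i})|\le\frac{2^{j+1}K}s .
\]
The vector $(h_k(X_0))_k$ is centered, and its squared norm is at most $K$. By \eqref{Taylor} with $m=1$ and Lemma \ref{LDP},
\[
\BBE(|V|-s)_+\le\frac Ks+\frac{CK}{\sqrt s}\sum_{j\ge0}2^{j/2}\alpha_{\infty,1}(2^j).
\]
The series converges because $\alpha_{\infty,1}$ is non-increasing. Under \eqref{rates}(c), Lemma \ref{LDP} gives
\[
\BBE V^2=\sum_k\mu(h_k^2)+2\sum_{d\ge1}\BBE\sum_kh_{k-d}(X_{-d})h_k(X_0)\le K+CK\sum_{d\ge1}\alpha_{1,1}(d),
\]
and we conclude with $(|V|-s)_+\le V^2/s$. $\diamond$

\subsection{Proof of Proposition \ref{Pdev}(i)}

We double the length of the sums repeatedly, as Ibragimov (1975) did for $\rho$-mixing sequences, and we do so along Cantor-like sets of the kind used by Merlev\`ede, Peligrad and Rio (2009). At each doubling we truncate, and we estimate the mass which is removed.

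Steps 1 and 2 already give (P1) and (P2). Steps 3 and 4 gain the weights $l^{-1/36}+q^{-1}$, which we need in order to reach the exact rate in the strong Borel-Cantelli property. Note that \eqref{rates}(a) is equivalent to $\sum_ja_j<\infty$.

\begin{Lemma}\label{Lclip}
Let $Y$ be a bounded centered random variable, $G$ an event and $s>0$. There is a centered random variable $T=[Y]_{s,G}$ which lies between $0$ and $Y$, vanishes on $G$, and satisfies $|T|\le s$ and
\[
\BBE|Y-T|\le s^{-1}(\BBE Y^2-\BBE T^2)+2\BBE(|Y|\BBI_G).
\]
It is a function of $(Y,\BBI_G)$, and this function depends only on $s$ and on the law of $(Y,\BBI_G)$.
\end{Lemma}

\noindent{\bf Proof.} Let $T_0=\BBI_{G^c}\max(-s,\min(Y,s))$. If $\BBE T_0>0$, obtain $T$ by multiplying the positive part of $T_0$ by the constant in $[0,1]$ which makes the mean zero. If $\BBE T_0<0$, do the same with the negative part. Otherwise let $T=T_0$. Then $\BBE|T_0-T|=|\BBE T_0|\le\BBE|Y-T_0|$, so
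\[
\BBE|Y-T|\le2\BBE(|Y|-s)_++2\BBE(|Y|\BBI_G).
\]
Finally, $2s(|Y|-s)_+\le Y^2-T^2$. $\diamond$

\medskip
For vectors, this truncation, absolute values and inequalities are understood coordinatewise. The norms of $\ell^1(\BBZ)$ and $\ell^2(\BBZ)$ are denoted by $|\cdot|_1$ and $|\cdot|_2$. We shall use twice the elementary bound
\begin{equation}\label{dyadic}
\sum_{r\in\BBZ}2^{-r}\min(x,2^r)^2\le4x\qquad(x\ge0).
\end{equation}

\subsubsection*{Step 1. Translates and blocks}

Let $\xi_k=(h_{k-c}(X_k))_{c\in\BBZ}$, and put $V_I=\sum_{k\in I}\xi_k$ for finite $I\subset\BBZ$. Then $|\xi_k|_1\le K$ and $\BBE|\xi_k|_1=\kappa$. Set $\delta=\kappa/K$.

A \emph{block of level $q$} is a set of $2^q$ consecutive integers. For $j\ge q$, a block of level $j+1$ is a union $I=I'\cup I''$ of two blocks of level $j$ with $\min I''-\max I'=\lceil2^{j/2}\rceil$. We write $J\preceq I$ if $J$ is $I$ or one of the blocks from which $I$ is recursively built. The blocks of level $j$ have $2^j$ elements and are translates of one another. If $\ell_j$ is the cardinality of the smallest interval $\bar I$ containing such a block $I$, then $\ell_{j+1}\le2\ell_j+2^{j/2}$. Hence $\ell_j\le2^j(1+2^{1-q/2})$.

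Suppose that $h_k=0$ for $|k|>n$. Then $V_{\bar I}(c)$ has the law of $V$ for at least $2^j-2n$ values of $c$. Also $\BBE|V_{\bar I}-V_I|_1\le(\ell_j-2^j)\kappa$. Therefore, with $I$ of level $j$,
\begin{equation}\label{reduce}
\BBE(|V|-2^{8q})_+\le2^{1-q/2}\kappa+\liminf_{j\to\infty}\,2^{-j}\,\BBE\sum_c(|V_I(c)|-2^{8q})_+ .
\end{equation}

Every object attached below to a block $I$ is a function of $(X_k)_{k\in I}$. By the last assertion of Lemma \ref{Lclip}, translating $I$ amounts to shifting the sequence $(X_k)$ and the coordinates $c$.

\subsubsection*{Step 2. First truncation}

Let $s$ belong to ${\cal S}=\{2^r:2q<r\le3q\}$. At level $q$, put $T_I=V_I$ and $O_I=0$. At higher levels, put
\[
T_I=[T_{I'}+T_{I''}]_{s,\emptyset},\qquad O_I=T_{I'}+T_{I''}-T_I .
\]
These vectors are centered, $|T_I|\le s$ and $|O_I|\le2s$. By induction,
\begin{equation}\label{mass}
V_I=T_I+\sum_{J\preceq I}O_J,\qquad|T_I|+\sum_{J\preceq I}|O_J|\le\sum_{k\in I}|\xi_k| .
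\end{equation}
For $I$ of level $j$, let $o_j=\BBE|O_I|_1/(2^jK)$ and $e_j=\BBE|T_I|_2^2/(2^jK)$. Then $e_q\le2^q\delta$. If $I'$ and $I''$ are the halves of a block of level $j+1$, Lemma \ref{Lclip} gives
\begin{equation}\label{energy1}
o_{j+1}\le\frac{e_j-e_{j+1}}s+\frac{\BBE\langle T_{I'},T_{I''}\rangle}{s\,2^jK}.
\end{equation}
By \eqref{dyadic} and \eqref{mass}, the vector $(s^{-1/2}T_{I'}(c))$, indexed by $(s,c)\in{\cal S}\times\BBZ$, has squared norm at most $4\cdot2^jK$. The same holds for $I''$. One application of Lemma \ref{LDP} thus shows that the last term of \eqref{energy1}, summed over $s\in\cal S$, is at most $Ca_j$.

Put $b_l=a_{lq}$ and $w(l)=\sum_{q<j\le lq}o_j$. The number $w(l)$ depends on $s$, and $w(\infty)\le\delta$ by \eqref{mass}. Summing \eqref{energy1} over $j$, we obtain
\begin{equation}\label{first}
\frac1q\sum_{s\in\cal S}w(l)\le2^{-q}\delta+C\sum_{1\le k<l}b_k\qquad(1\le l\le\infty).
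\end{equation}
Since $(a_j)$ is non-increasing, we also have
\begin{equation}\label{sumb}
\sum_{l\ge1}b_l\le\frac1q\sum_{j\ge1}a_j\le\frac Cq .
\end{equation}

\subsubsection*{Step 3. The removed mass is evenly spread}

Fix $s\in\cal S$. A block of level $lq$ is said to be of \emph{generation} $l$, and we write $n_l=\ell_{lq}$. For such a block, put
\[
\theta(I)=\frac1{2^{lq}K}\sum_{J\preceq I}|O_J|_1=\theta^-(I)+\Delta(I),
\]
where $\theta^-(I)$ collects the blocks $J$ of level at most $(l-1)q$, and $\Delta(I)$ the others. By \eqref{mass}, $\theta(I)\le1$. Also $\BBE\theta(I)=w(l)$.

From now on $L$ runs over $\{1,2,4,\dots\}$. Put
\[
\Sigma_L=2^{-q}\delta+\sum_{l\le2L}b_l,\qquad W_L=\Sigma_L+w(2L),
\]
and $\lambda_l=w(\infty)+L^{-1/36}+2^{-q/4}$ for $L\le l<2L$. A block $I$ of generation $l$ is \emph{crowded} if $\theta^-(I)>\lambda_l$.

Fix a block $I^*$ of generation $N$, where $N+1$ is a power of $2$. Choose a point uniformly in $I^*$, independently of $(X_k)$, and let $I_l\preceq I^*$ be the block of generation $l$ which contains it. The aim of this step is to prove that
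\begin{equation}\label{crowd}
\Pi:=\BBP(I_l\text{ is crowded for some }l\le N)\le C2^{-q/2}\delta+C\sum_LL^{-1/36}W_L .
\end{equation}

Write $\theta_l$, $\theta_l^-$ and $\Delta_l$ for the values at $I_l$, and set $\theta_0=0$. Let $\BBE_l$ be the conditional expectation given $(X_k)$ and $I_l$. The conditioning $\sigma$-fields decrease with $l$, and
\[
\theta_l=\BBE_l\sum_{k\le l}\Delta_k,\qquad\theta_l^-=\BBE_l\sum_{k<l}\Delta_k .
\]
For $L\le N$, let ${\cal K}=\{k:L/3<k<2L\}$ and $\omega_L=\sum_{k\in\cal K}\BBE\Delta_k$. Then $\omega_L\le w(2L)$, $\sum_L\omega_L\le3\delta$, and $b_k\le3\Sigma_L/L$ for $k\in\cal K$. Since $\BBE\theta_l^-\le w(\infty)$, Chebyshev's inequality reduces \eqref{crowd} to the estimate
\begin{equation}\label{maximal}
\BBE\max_{L\le l<2L}(\theta_l^--\BBE\theta_l^-)^2\le C2^{-q}\omega_L+CL^{-1/12}W_L .
\end{equation}

We first record a variance bound. Let $\zeta$ stand for $\theta$ or $\Delta$, and let $k+d\le N$. Then $\BBE_{k+d}\,\zeta(I_k)$ is the average of $\zeta$ over $2^{qd}$ blocks of generation $k$. Two distinct blocks among these are either neighbours or at distance at least $n_k$. As $0\le\zeta\le1$, it follows that
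\begin{equation}\label{var}
\Var(\BBE_{k+d}\,\zeta(I_k))\le3\cdot2^{-qd}\,\BBE\zeta(I_k)+\bigl(\Cov(\zeta(J_k),\zeta(J'_k))\bigr)_+
\end{equation}
for some blocks $J_k$, $J'_k$ of generation $k$ with $\min J'_k-\max J_k\ge n_k$.

Let $D=\lceil L^{1/12}\rceil$. For $L\le l<2L$, let $p=p(l)=D(\lfloor l/D\rfloor-1)$, so that $D\le l-p<2D$. Either $p\in\cal K$, or $p=0$ and $L\le2$. In both cases every $k$ with $p<k<l$ belongs to $\cal K$. We split
\begin{equation}\label{split}
\theta_l^--\BBE\theta_l^-=\BBE_l(\theta_p-\BBE\theta_p)+\sum_{p<k<l}\BBE_l(\Delta_k-\BBE\Delta_k).
\end{equation}

\smallskip\noindent\emph{The first term of \eqref{split}.} It vanishes if $p=0$. For a fixed $p>0$, Doob's inequality and \eqref{var} give
\[
\BBE\max_{l:\,p(l)=p}\bigl(\BBE_l(\theta_p-\BBE\theta_p)\bigr)^2\le4\Var(\BBE_{p+D}\theta_p)\le C(2^{-qD}\delta+b_p).
\]
There are at most $3L/D$ values of $p$. Their total contribution to \eqref{maximal} is therefore at most $C(L2^{-qD}\delta+\Sigma_L/D)$. This is at most $CL^{-1/12}\Sigma_L$, because $L2^{1-D}\le CL^{-1/12}$.

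\smallskip\noindent\emph{The second term of \eqref{split}.} For every $l$, its modulus is at most $\sum_{d=1}^{2D}Z_d$, where
\[
Z_d=\Bigl(\sum_{k\in{\cal K},\,k+d\le N}(\BBE_{k+d}\Delta_k-\BBE\Delta_k)^2\Bigr)^{1/2}.
\]
We claim that, for any ${\cal K}'\subset\cal K$ and any pairs $(J_k,J'_k)$ as in \eqref{var},
\begin{equation}\label{claim}
\sum_{k\in{\cal K}'}\Cov(\Delta(J_k),\Delta(J'_k))\le C(\Sigma_L/L)^{1/4}\omega_L^{3/4}\le CL^{-1/4}W_L .
\end{equation}
Given the claim, \eqref{var} yields $\BBE Z_d^2\le3\cdot2^{-qd}\omega_L+CL^{-1/4}W_L$. By Minkowski's inequality, $\BBE(\sum_dZ_d)^2\le C2^{-q}\omega_L+CD^2L^{-1/4}W_L$, and \eqref{maximal} follows.

To prove \eqref{claim}, let $\Delta_k[y]$ be the value of $\Delta$ at the block of generation $k$ whose largest element is $y$. For the block of generation $m$ with largest element $z$, the bound $\theta\le1$ reads
\[
\sum_{k\le m}\ \sum_{0\le u<n_m}c_k(u)\Delta_k[z-u]\le1,
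\]
where each $c_k$ is a probability vector which does not depend on $z$. Summing over $-n_m\le z<2n_m$, we get
\begin{equation}\label{packing}
\sum_{k\le m}\ \sum_{|y|\le n_m}\Delta_k[y]\le3n_m .
\end{equation}
Let the $\tau_k$ be uniform on $\{0,\dots,\lfloor n_k/2\rfloor\}$, independent of each other and of $(X_i)$. Put $\Lambda=\sum_{k\in{\cal K}'}\Delta_k[-\tau_k]$. For $k<m$, the variable $\tau_m-\tau_k$ lies in $[-n_m,n_m]$ and takes each value with probability at most $2/n_m$. By stationarity and \eqref{packing},
\[
\sum_{k<m}\BBE\bigl(\Delta_k[-\tau_k]\Delta_m[-\tau_m]\bigr)=\sum_{k<m}\BBE\bigl(\Delta_k[\tau_m-\tau_k]\Delta_m[0]\bigr)\le6\,\BBE\Delta_m .
\]
Hence $\BBE\Lambda^2\le13\omega_L$. We fix deterministic values of the $\tau_k$ for which this bound still holds.

Translate each pair $(J_k,J'_k)$ so that $\max J_k=-\tau_k$. This does not change its covariance. All the $J_k$ now lie in $]-\infty,0]$, while $\min J'_k\ge n_k/2\ge2^{kq/2}$. So the strong mixing coefficient between the Euclidean vectors $Y=(\Delta(J_k))_{k\in{\cal K}'}$ and $Z=(\Delta(J'_k))_{k\in{\cal K}'}$ is at most $3\Sigma_L/L$. Since $0\le\Delta\le1$, we have $\|Y\|_4^4\le\BBE\Lambda^2\le13\omega_L$ and $\|Z\|_2^2\le\omega_L$. Lemma \ref{LDP} with exponents $4$ and $2$ gives \eqref{claim}. This completes the proof of \eqref{crowd}.

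\subsubsection*{Step 4. Second truncation}

We keep $s$ fixed and put the removed mass back. We truncate it at a greater height and, as in a Calder\'on-Zygmund decomposition, we discard it on crowded blocks.

Let $G_I$ be the event that $I$ is crowded, with $G_I=\emptyset$ if the level of $I$ is not a multiple of $q$. Let $t$ belong to ${\cal T}=\{2^r:6q<r\le7q\}$. At level $q$, put $R_I=F_I=0$. At higher levels, put
\[
Y_I=R_{I'}+R_{I''}+O_I,\qquad R_I=[Y_I]_{t,G_I},\qquad F_I=Y_I-R_I .
\]
The vector $M_I=T_I+R_I$ is centered and $|M_I|\le s+t\le2^{8q}$. By induction,
\begin{equation}\label{mass2}
V_I=M_I+\sum_{J\preceq I}F_J,\qquad|R_I|+\sum_{J\preceq I}|F_J|\le\sum_{J\preceq I}|O_J| .
\end{equation}

We first bound the norm of $M_I$. Let $I$ have level $j$, with $lq\le j<(l+1)q$, and define two vectors which do not depend on $t$.
\begin{itemize}
\item $P_I$ is the sum of the $|O_J|$ over the $J\preceq I$ which have level at most $(l-1)q$ and whose ancestor of generation $l$ is not crowded. Thus $|P_I|_1\le\lambda_l2^jK$.
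\item $P'_I$ is $|T_I|$ plus the sum of the $|O_J|$ over the $J\preceq I$ of level greater than $(l-1)q$. There are fewer than $2^{2q-1}$ such blocks, so $P'_I\le2^{5q}$. Also $|P'_I|_1\le2^jK$ by \eqref{mass}.
\end{itemize}
Since $R$ vanishes on crowded blocks and $|R_I|\le|R_{I'}|+|R_{I''}|+|O_I|$, we have $|M_I|\le P'_I+\min(P_I,t)$. By \eqref{dyadic},
\[
\sum_{t\in\cal T}t^{-1}|M_I|_2^2\le(2\cdot2^{-q}+8\lambda_l)2^jK\le10\lambda_l2^jK .
\]
For the halves $I'$, $I''$ of a block of level $j+1$, Lemma \ref{LDP} therefore gives
\begin{equation}\label{cross}
\sum_{t\in\cal T}t^{-1}\BBE\langle M_{I'},M_{I''}\rangle\le Ca_j\lambda_l2^jK .
\end{equation}

Next, for a block $I$ of level greater than $q$, we have $T_I+Y_I=M_{I'}+M_{I''}$. Hence
\[
|Y_I|_2^2-|R_I|_2^2=|M_{I'}+M_{I''}|_2^2-|M_I|_2^2-2\langle T_I,F_I\rangle .
\]
Here $2|\langle T_I,F_I\rangle|\le2s|F_I|_1\le\frac t2|F_I|_1$. Since $Y_I=F_I$ on $G_I$, Lemma \ref{Lclip} yields
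\begin{equation}\label{energy2}
\tfrac12\BBE|F_I|_1\le t^{-1}\BBE\bigl(|M_{I'}|_2^2+|M_{I''}|_2^2-|M_I|_2^2+2\langle M_{I'},M_{I''}\rangle\bigr)+2\BBE(|F_I|_1\BBI_{G_I}).
\end{equation}
Sum \eqref{energy2} over the $I\preceq I^*$ of level greater than $q$, divide by $2^{Nq}K$, and average over $t\in\cal T$. There are three contributions.
\begin{itemize}
\item The squared norms telescope and contribute at most $2^{-6q}e_q\le2^{-q}\delta$.
\item By \eqref{cross}, the scalar products contribute at most $C\sum_lb_l\lambda_l$.
\item The last terms contribute at most $2\Pi$. Indeed, group the crowded blocks according to the maximal crowded block which contains them. By \eqref{mass} and \eqref{mass2}, $\sum_I|F_I|_1\BBI_{G_I}$ is at most $K$ times the cardinality of the union of the crowded blocks.
\end{itemize}
By \eqref{mass2}, $\sum_c(|V_{I^*}(c)|-2^{8q})_+\le\sum_{I\preceq I^*}|F_I|_1$ for every $t$. Using \eqref{crowd}, \eqref{sumb} and the definition of $\lambda_l$, we arrive at
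\[
\frac{\BBE\sum_c(|V_{I^*}(c)|-2^{8q})_+}{2^{Nq}K}\le C\Bigl(2^{-q/2}\delta+\frac{w(\infty)}q+\sum_l(l^{-1/36}+2^{-q/4})b_l+\sum_LL^{-1/36}W_L\Bigr).
\]
The left-hand side does not depend on $s$, so we may average over $s\in\cal S$. By \eqref{first}, the average of $W_L$ is at most $C\Sigma_L$, and that of $w(\infty)$ is at most $2^{-q}\delta+C\sum_lb_l$. Moreover $\sum_LL^{-1/36}\Sigma_L\le C2^{-q}\delta+C\sum_ll^{-1/36}b_l$. The left-hand side is thus at most
\[
C2^{-q/2}\delta+C\sum_l(l^{-1/36}+q^{-1})b_l .
\]
We let $N\to\infty$ and conclude with \eqref{reduce}. $\diamond$

\subsection{Proof of Theorem \ref{Talpha}}

Under \eqref{rates}(b) or (c), Proposition \ref{Pdev}(ii) gives \eqref{dev} with $\varepsilon_q=C2^{-4q}$. Then $\varepsilon_q\to0$, and $\sum_q\Psi(\varepsilon_q)$ is finite if $\int_0^1u^{-1}\Psi(u)\,du$ is. Under \eqref{rates}(a), Proposition \ref{Pdev}(i) gives \eqref{dev} with $\varepsilon_q=C\sum_l(l^{-1/36}+q^{-1})a_{lq}$, which tends to $0$ by \eqref{sumb}. Items (i) and (iii) now follow from Proposition \ref{Pcrit}(ii).

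The assumption of Item (ii) implies \eqref{rates}(a), since $\Psi(u)\ge u$. By monotonicity, it also implies that $\sigma=\sum_{j\ge1}\Psi(a_j)$ is finite, and that $\sum_{m\ge1}\Psi(a_{mr})\le\sigma/r$ for every integer $r\ge1$. Grouping the indices $l$, we have
\[
\frac1q\sum_la_{lq}\le\sum_{l<q}l^{-1/36}a_{lq}+\sum_{m\ge1}a_{mq^2},\qquad\sum_ll^{-1/36}a_{lq}\le\sum_LL^{35/36}a_{Lq},
\]
where $L$ runs over $\{1,2,4,\dots\}$. By Remark \ref{Rpsi},
\begin{align*}
\sum_q\Psi(\varepsilon_q)&\le C\sum_LL^{35/36}\sum_q\Psi(a_{Lq})+C\sum_q\sum_m\Psi(a_{mq^2})\\
&\le C\sigma\Bigl(\sum_LL^{-1/36}+\sum_qq^{-2}\Bigr)<\infty .
\end{align*}
Proposition \ref{Pcrit}(ii) completes the proof. $\diamond$

\subsection{Proof of Theorem \ref{Tsharp}}

We build a weakly dependent random set of integers which is almost surely finite but has infinite expected size. We then turn it into a stationary sequence. Assembling independent pieces by means of Lemma \ref{LCF} is a classical way of producing $\rho$-mixing examples, used extensively by Bradley.

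Let $I$ and $J$ be intervals of $\BBZ$, with $I$ entirely to the left of $J$. For $\gamma:\BBN^*\to\BBR^+$, let $\|\gamma\|_{I,J}$ be the $\ell^2$ operator norm of the matrix $(\gamma(y-x))_{x\in I,\,y\in J}$.

\begin{Lemma}\label{Lcluster}
Let $\gamma:\BBN^*\to\BBR^+$ be non-increasing with $\sum_d\gamma(d)=\infty$, and let $M$ be a positive integer. There is an integer $L$ such that, for every $\epsilon\in\,]0,1/2]$, some random subset $\cal C$ of $\{1,\dots,L\}$ satisfies
\[
\BBP({\cal C}\ne\emptyset)=\epsilon,\qquad\BBE(\#{\cal C})\ge M\epsilon/4,
\]
and, for all $I$ and $J$ as above,
\[
\rho(\sigma({\cal C}\cap I),\sigma({\cal C}\cap J))\le\tfrac18\|\gamma\|_{I,J}+2\epsilon .
\]
\end{Lemma}

\noindent{\bf Proof.} Let $\eta=1/(16M^5)$. Since $\sum_k\gamma(Mk)=\infty$, there is a probability $p$ on some set $\{1,\dots,R\}$ with $p(k)\le\eta\gamma(Mk)$ for all $k$. If $m\le M$ positive integers add up to $d$, one of them is at least $d/M$. Hence $p^{*m}(d)\le M\eta\gamma(d)$, and
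\[
u:=\sum_{m=1}^Mp^{*m}\le M^2\eta\,\gamma .
\]

Let $L=2MR$. For $F=\{t_1<\dots<t_m\}\subset\{1,\dots,L\}$ with $1\le m\le M$, put $\nu(F)=\prod_{i<m}p(t_{i+1}-t_i)$. For all other $F$, put $\nu(F)=0$. Define $\BBP({\cal C}=F)=\lambda\nu(F)$ for $F\neq\emptyset$, where $\lambda$ is chosen so that $\BBP({\cal C}\ne\emptyset)=\epsilon$.

The sets with a prescribed smallest element have total $\nu$-weight at most $M$, and so have the sets with a prescribed largest element. If the smallest element is at most $L/2$, each cardinality $m\le M$ contributes exactly $1$. Therefore $\epsilon\le\lambda LM$ and $\BBE(\#{\cal C})\ge\lambda LM^2/4\ge M\epsilon/4$.

Let $F\subset I$ and $G\subset J$ be nonempty. Summing over the possible points of $\cal C$ before $F$, between $F$ and $G$, and after $G$, we get
\[
\BBP({\cal C}\cap I=F,\ {\cal C}\cap J=G)\le\lambda M^2\,\nu(F)\,u(\min G-\max F)\,\nu(G).
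\]
Consider $Y=f({\cal C}\cap I)$ and $Z=g({\cal C}\cap J)$, where we may assume that $f(\emptyset)=g(\emptyset)=0$. For $x\in I$ and $y\in J$, put
\[
\phi(x)=\sum_{F\subset I,\ \max F=x}\nu(F)|f(F)|,\qquad\psi(y)=\sum_{G\subset J,\ \min G=y}\nu(G)|g(G)| .
\]
Since $\BBP({\cal C}\cap I=F)\ge\lambda\nu(F)$, the Cauchy-Schwarz inequality gives $\lambda\sum_x\phi(x)^2\le M\,\BBE Y^2$. Likewise $\lambda\sum_y\psi(y)^2\le M\,\BBE Z^2$. Consequently
\[
\BBE|YZ|\le\lambda M^4\eta\sum_{x,y}\phi(x)\gamma(y-x)\psi(y)\le\tfrac1{16}\|\gamma\|_{I,J}\|Y\|_2\|Z\|_2 .
\]
Finally $(\BBE Y)^2\le\epsilon\,\BBE Y^2$, so that $\Var Y\ge\frac12\BBE Y^2$, and the same holds for $Z$. The bound on $\rho$ follows. $\diamond$

\medskip
\noindent{\bf Choice of $\gamma$.} Call $(I,J)$ an \emph{$n$-pair} if it is a translate of $(]-\infty,0],[n,\infty[)$ in case (a), of $(]-\infty,0],\{n\})$ in case (b), and of $(\{0\},\{n\})$ in case (c). We need $\gamma$ as in Lemma \ref{Lcluster} such that $\|\gamma\|_{I,J}\le4v_n$ for every $n$ and every $n$-pair.

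In case (c), take $\gamma(d)=v_d$. In case (a), take $\gamma(d)=v_d/d$. The matrix is then dominated entrywise by $v_n(1/(i+j+1))_{i,j\ge0}$, whose norm is $\pi v_n$ by Hilbert's inequality.

In case (b) we may assume that $v_n\to0$, since otherwise we can replace $v_n$ by $n^{-1/2}\inf_kv_k$. Define the non-increasing function $\gamma$ by $\gamma(d)^2=\sum_{k\ge d}(v_k^2-v_{k+1}^2)/k$. For an $n$-pair,
\[
\|\gamma\|_{I,J}^2=\sum_{d\ge n}\gamma(d)^2=\sum_{k\ge n}\frac{k-n+1}k(v_k^2-v_{k+1}^2)\in[v_{2n}^2/2,\,v_n^2].
\]
Splitting the sum over $d$ dyadically gives $v_{2n}/\sqrt{2n}\le\sum_{i\ge0}2^{i/2}\gamma(2^in)$. As $\sum_n\gamma(2^in)\le2^{-i}\sum_d\gamma(d)$, the divergence of $\sum_nv_n/\sqrt n$ forces that of $\sum_d\gamma(d)$.

\medskip
\noindent{\bf A finite set with infinite expected size.} For each $r\ge1$, apply Lemma \ref{Lcluster} with $M=2^r$, and let $L_r$ be the resulting length. Choose an integer $N_r$ so large that $\epsilon_r=2^{-r}/N_r\le v_{L_r}/4$, and let ${\cal C}_r$ be the random set associated with $\epsilon_r$. For an $n$-pair with $n<L_r$, the maximal correlation between ${\cal C}_r\cap I$ and ${\cal C}_r\cap J$ is at most $v_n/2+v_{L_r}/2\le v_n$. For $n\ge L_r$ it is zero, since $I$ or $J$ misses $\{1,\dots,L_r\}$.

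Cut $\BBN^*$ into $N_1$ consecutive intervals of length $L_1$, followed by $N_2$ intervals of length $L_2$, and so on. In each of them, independently, place a translated copy of the corresponding ${\cal C}_r$. Let $\cal Z$ be the union of these copies. Since $\sum_rN_r\epsilon_r<\infty$, the set $\cal Z$ is a.s. finite. On the other hand,
\[
\sum_k\BBP(k\in{\cal Z})\ge\sum_rN_r2^r\epsilon_r/4=\infty .
\]
By Lemma \ref{LCF}, $\rho(\sigma({\cal Z}\cap I),\sigma({\cal Z}\cap J))\le v_n$ for every $n$-pair.

\medskip
\noindent{\bf The stationary sequence.} Let $({\cal Z}_c)_{c\in\BBZ}$ be independent copies of $\cal Z$, and put
\[
X_i=(\BBI_{\{k\in{\cal Z}_{i-k}\}})_{k\ge1},\qquad A_k=\{x\in\{0,1\}^{\BBN^*}:x_k=1\}.
\]
The sequence $(X_i)$ is strictly stationary. For $I\subset\BBZ$, we have $\sigma(X_i:i\in I)=\bigvee_c\sigma({\cal Z}_c\cap(I-c))$. A second application of Lemma \ref{LCF} gives the required bound on the mixing coefficients.

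The coordinates of $X_0$ come from distinct copies of $\cal Z$. Hence the sets $A_k$ are independent under $\mu$, with $\mu(A_k)=\BBP(k\in{\cal Z})$, and so $\mu(\limsup_kA_k)=1$. However, $X_k\in A_k$ if and only if $k\in{\cal Z}_0$, and almost surely this happens for only finitely many $k$. $\diamond$

\end{document}
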